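# Classical Shadows of Pure States: Optimal Single-Copy Estimation and the Gap to Joint Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies how many copies of a $d$-dimensional pure state must be measured, one at a time, to predict an observable $O$ that is revealed afterwards. For $\|O\|\le1$, $\operatorname{tr}O^2\le B$ and accuracy $\varepsilon$, Grier, Pashayan and Schaeffer showed that $O(\sqrt{Bd}/\varepsilon+\varepsilon^{-2})$ copies suffice and left the optimal rate open. We show that for nonadaptive measurements the rate is
$$\min\{B/\varepsilon^2,\,d\}+1/\varepsilon^2,$$
up to one logarithmic factor. The new estimator applies a single power iteration to unbiased snapshots, starting from a warm initialization. The lower bound rests on a leave-one-out identity for the Fisher information and covers arbitrary POVMs. For states with a known, possibly vanishing, depolarizing rate, we show that adaptive protocols also need $d^{1-o(1)}$ copies once $B\ge32\varepsilon^2d$. We also give an upper bound for states of rank $r$.

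## 1 Introduction

### 1.1 Background on classical shadows and pure states

A classical shadow is a record of measurement outcomes from which properties of a quantum state can be predicted later (Huang et al., 2020). The measurements are made before the observable is known, so one experiment serves many purposes. Examples include fidelities with pure targets ($B=1$), weights of subspaces ($B$ is the dimension of the subspace), and many-body Pauli observables ($B=d$).

For general mixed states measured one copy at a time, the sample complexity has order $B/\varepsilon^2$. Grier et al. (2024a) asked how much is gained when the state is pure. For joint measurements of all copies they proved the rate $\sqrt B/\varepsilon+\varepsilon^{-2}$, up to logarithms. For single-copy measurements, which need no quantum memory, they proved the upper bound
$$\min\{B/\varepsilon^2,\ \sqrt{Bd}/\varepsilon+1/\varepsilon^2\}\tag{1}$$
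without a matching lower bound. At $B=d$ and $\varepsilon=d^{-1/2}$, the bound (1) is $d^{3/2}$, while the joint rate is $d$. At $B=d$ and constant $\varepsilon$, the two are $d$ and $\sqrt d$.

### 1.2 Our contributions

First, we prove that nonadaptive protocols need order $m/\log m+\varepsilon^{-2}$ copies, where $m=\min\{B/\varepsilon^2,d\}$. The usual comparison with the maximally mixed state cannot go beyond $\sqrt d$ copies, because purity is then detectable. We compare two ensembles of pure states directly.

Second, we give an estimator that uses $O(d+\varepsilon^{-2})$ copies for every bounded observable. It improves (1) by a factor as large as $\sqrt B$. Together with the linear estimator, it matches our lower bound up to $\log m$ for all $d$, $B$ and $\varepsilon$.

Finally, we consider adaptive protocols. They cannot reduce the cost $d$ by a polynomial factor if the state carries even a vanishing amount of depolarizing noise. They do allow an improvement over $B/\varepsilon^2$ for states of rank $r$. The adaptive rate for exactly pure states is not determined here.

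### 1.3 Related literature

Our estimator follows the idea of Ma and Xia (2024) for linear forms in tensor completion. They combine a warm initialization, an unbiased but noisy estimate, and one power iteration. The variance of a linear form is then governed by its projection onto the tangent space of the low-rank manifold. We carry this principle over to quantum measurements.

The closest work is Grier et al. (2024a), whose single-copy estimator is quadratic in the snapshots and uses no initialization. Joint measurements for nearly pure and low-rank states are studied by Grier et al. (2024b), Grier, Liu and Mahajan (2024), and Pelecanos et al. (2025). Zhou and Chen (2025) show that 3-design measurements are nearly efficient for pure states in the local Cramér–Rao sense. Such local results do not locate the sample size at which efficiency begins. Chen et al. (2021) prove single-copy lower bounds by comparison with the maximally mixed state, including the $\sqrt d$ threshold for purity testing.

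Our warm initialization is the estimator of Guţă et al. (2020). The adaptive zooming in Section 5 is modelled on Chen et al. (2023) and Flammia and O'Donnell (2024). The lower bounds use three standard devices: functional inequalities to control information by Fisher information (Aras et al., 2019), the cavity method, and decoupling by random colouring. To our knowledge, the four theorems below are new.

## 2 Classical Shadows with Single-Copy Measurements

### 2.1 Preliminaries and notations

We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_F$ for the Frobenius norm. The letters $c,C$ denote positive absolute constants. Throughout, $d\ge2$, $1\le B\le d$ and $0<\varepsilon<1/4$. A Hermitian matrix $O$ is *admissible* if $\|O\|\le1$ and $\operatorname{tr}O^2\le B$.

A protocol measures $n$ copies of a state $\rho$ separately, with arbitrary POVMs, and may use randomness. It is *nonadaptive* if all POVMs are chosen before any outcome is seen. It then receives an admissible $O$ and outputs a number. We consider the states
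$$\rho=(1-\lambda)\psi\psi^*+\lambda I/d,\qquad\|\psi\|=1,\tag{2}$$
with known $\lambda\in[0,1/2]$. The pure case is $\lambda=0$. A protocol *succeeds* if, for every $\psi$ and every admissible $O$, its output is within $\varepsilon$ of $\psi^*O\psi$ with probability at least $2/3$.

### 2.2 Snapshots and the tangent space

Measure $\rho$ in a Haar-random basis or, for qubits, a random Clifford basis. If the outcome is the unit vector $v$, the *snapshot* is $\hat\rho=(d+1)vv^*-I$. Huang et al. (2020) show that
$$\mathbb E\hat\rho=\rho,\qquad\operatorname{Var}\operatorname{tr}(A\hat\rho)\le3\|A\|_F^2\tag{3}$$
for Hermitian $A$. Splitting into Hermitian and anti-Hermitian parts extends (3) to all $A$. Averaging snapshots therefore succeeds with $O(B/\varepsilon^2)$ copies.

The projection of $O$ onto the tangent space of the pure states at $\psi\psi^*$ is
$$\mathcal P_{\mathbb T}(O)=O\psi\psi^*+\psi\psi^*O-2(\psi^*O\psi)\psi\psi^*.$$
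Its squared Frobenius norm is at most $2$, whatever the value of $B$. An estimator whose error is tangent to first order should thus need only order $\varepsilon^{-2}$ copies, once the tangent space has been located.

## 3 Lower Bounds for Single-Copy Protocols

We begin with the cost that no choice of measurements or estimator can avoid.

**Theorem 1 (Nonadaptive protocols).** *Let $\lambda=0$ and $m=\min\{B/\varepsilon^2,d\}$. Every successful nonadaptive protocol satisfies*
$$n\ge c\left(\frac m{\log m}+\frac1{\varepsilon^2}\right).$$

**Theorem 2 (Adaptive protocols).** *Let $d$ be even and larger than an absolute constant. Suppose $B\ge32\varepsilon^2d$ and $\exp(-(\log d)^{1/3})\le\lambda\le1/2$. Every successful protocol, adaptive or not, satisfies*
$$n\ge d^{\,1-C/\log\log d}.$$

Both proofs draw $\psi$ from a normalized Gaussian whose covariance is tilted along a random observable. A Poincaré inequality reduces the problem to bounding the Fisher information about this covariance. That information is comparable to the mean of $\|\gamma\|_F^2$, where $I+\gamma$ is a posterior second-moment matrix.

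Gaussian integration by parts expresses $\gamma$ through the same matrices with one observation deleted. For nonadaptive measurements this recursion closes after one step. For adaptive measurements we iterate it and control the remainder by martingales. It remains to ask whether these bounds can be attained.

## 4 Methodology: Estimation by Debiasing and Power Iteration

In Ma and Xia (2024), debiasing produces an unbiased estimate of the full tensor. Here an average of fresh snapshots plays that role. We use two independent averages, one for each side of the power iteration.

**Algorithm 1.** Replace every snapshot by $(\hat\rho-\lambda I/d)/(1-\lambda)$, which is unbiased for $\psi\psi^*$.

1. *Warm initialization.* Let $\phi$ be a top unit eigenvector of the average of $n_0$ snapshots.
2. *Debiasing.* Form two averages $\bar\rho_1,\bar\rho_2$, each of $k$ fresh snapshots.
3. *Power iteration.* Given $O$, compute
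$$\hat o=\frac{\operatorname{Re}\,(\bar\rho_1\phi)^*O(\bar\rho_2\phi)}{\phi^*\bar\rho_1\phi},$$
with $\hat o=0$ if the denominator vanishes.
4. Repeat Steps 2 and 3 independently $\lceil8\log(2/\delta)\rceil$ times and return the median.

The vector $\phi$ enters only the classical processing, so the measurements are nonadaptive.

**Theorem 3 (Accuracy after one power iteration).** *Let $0<\delta\le1/3$. Take $k=\lceil C(\varepsilon^{-2}+\sqrt B/\varepsilon)\rceil$. Take $n_0=\lceil C(d+\log(1/\delta))\rceil$ for Haar-random bases, or $n_0=\lceil Cd\log(d/\delta)\rceil$ for Clifford bases. For every state (2) and admissible $O$, Algorithm 1 has error at most $\varepsilon$ with probability at least $1-\delta$.*

Since $2\sqrt B/\varepsilon\le d+\varepsilon^{-2}$, Theorem 3, (3) and Theorem 1 combine as follows.

**Corollary 1 (Sample complexity).** *The least number $n_\star$ of copies used by a successful nonadaptive protocol for pure states satisfies*
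$$c\left(m/\log m+\varepsilon^{-2}\right)\le n_\star\le C\left(m+\varepsilon^{-2}\right),\qquad m=\min\{B/\varepsilon^2,d\}.$$

## 5 Estimation for Low-Rank States

For higher rank, small eigenvalues prevent the tangent space from being located accurately. An adaptive protocol can instead filter out the part of the state that it has already learned.

**Theorem 4 (Rank $r$).** *There is an adaptive single-copy protocol that uses*
$$O\!\left(\frac{r\sqrt{Bd}}\varepsilon+\frac{\min\{r,B\}}{\varepsilon^2}\right)$$
*copies and has the following guarantee. For every state $\rho$ of rank at most $r$ and every admissible $O$, it estimates $\operatorname{tr}(O\rho)$ within $\varepsilon$ with probability at least $2/3$.*

No condition on the eigenvalues of $\rho$ is needed.

## 6 The Gap to Joint Measurements

Corollary 1 divides the accuracy range into three regions. The table omits logarithmic factors, and its last column is from Grier et al. (2024a).

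| Region | Accuracy | Nonadaptive single-copy | Joint |
|---|---|---|---|
| A | $\varepsilon\ge\sqrt{B/d}$ | $B/\varepsilon^2$ | $\sqrt B/\varepsilon+\varepsilon^{-2}$ |
| B | $d^{-1/2}\le\varepsilon\le\sqrt{B/d}$ | $d$ | $\sqrt B/\varepsilon+\varepsilon^{-2}$ |
| C | $\varepsilon\le d^{-1/2}$ | $\varepsilon^{-2}$ | $\varepsilon^{-2}$ |

In Region A, purity gives essentially no advantage over the mixed-state rate. In Region B, the initialization is the whole cost, and higher accuracy is free. In Region C, single-copy measurements match joint ones.

## 7 More Discussions

Three questions remain. We do not know whether the factor $\log m$ in Theorem 1 can be removed. Theorem 2 uses $\lambda>0$ to keep likelihoods away from zero, so it does not cover adaptive protocols that work only for exactly pure states. We also prove no lower bound matching Theorem 4.

# Supplement

## A Proofs of Main Results

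Lemmas 3 and 4, stated in Section B, supply the concentration bounds.

### A.1 Preliminaries for the lower bounds

Let $D\le d$ be even. We work with states on a fixed $D$-dimensional subspace, and take $D=d$ when $\lambda>0$.

**On the measurements.** Compress each POVM to the subspace and refine it into rank-one elements. This loses no information. The $t$-th measurement is then described by a probability measure $\mu_t$ on unit vectors with
$$\int vv^*\,d\mu_t=I/D,$$
and its outcome $v_t$ has density $Dv^*\rho v$ with respect to $\mu_t$. In the adaptive case $\mu_t$ depends on the past. We fix the internal randomness of the protocol; all bounds hold uniformly in it.

Write $V=(v_1,\dots,v_n)$, and let $Q$ be its law when $\rho=I/D$. Put $M_t=(1-\lambda)v_tv_t^*+\lambda I/D$, so that $v_t^*\rho v_t=\psi^*M_t\psi$.

**On the prior.** Let $H$ be a Hermitian matrix with $H^2=I$ and $\operatorname{tr}H=0$, and set $\Sigma=I+H/2$. Then $\frac12I\preceq\Sigma\preceq\frac32I$ and $\operatorname{tr}\Sigma=D$.

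Let $\xi$ be a standard complex Gaussian vector, let $g=\Sigma^{1/2}\xi$, and write $\mathbb E_0$ for this Gaussian expectation. The prior $\pi_H$ is the law of $\psi=g/\|g\|$ after reweighting by $\|g\|^{2n}$.

Write $\xi=R\omega$ with $\|\omega\|=1$, and put $y=\omega^*H\omega$. The weight is $R^{2n}(1+y/2)^n$. After reweighting, $R^2$ therefore has law $\mathrm{Gamma}(D+n,1)$ and is independent of $(\psi,V)$. Moreover,
$$\psi^*H\psi=\frac{y+1/2}{1+y/2},$$
which is at least $1/4$ exactly when $y\ge-2/7$. Before reweighting, $y$ has mean $0$ and variance $1/(D+1)$. The weight increases with $y$, so it can only reduce the probability of $\{y<-2/7\}$. By Chebyshev's inequality,
$$\pi_H(\psi^*H\psi\ge1/4)\ge1-13/D.\tag{4}$$

**On the likelihood.** Put $A_t=\Sigma^{1/2}M_t\Sigma^{1/2}$. For $S\subseteq[n]$ define
$$L_S=\prod_{t\in S}\xi^*A_t\xi,\qquad Z_S=\mathbb E_0L_S,\qquad\Gamma_S=\frac{\mathbb E_0[\xi\xi^*L_S]}{Z_S},\qquad\gamma_S=\Gamma_S-I.$$
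We omit the subscript when $S=[n]$. Let $b_j=\mathbb E_0(\|g\|^2/D)^j$. These numbers do not depend on $H$, and they are nondecreasing because $b_1=1$.

The reweighting cancels the normalization of $\psi$ in the likelihood. Hence, under $\pi_H$, the transcript has density $p_H=Z/b_n>0$ with respect to $Q$, and $\Gamma=\mathbb E[\xi\xi^*\mid V]$.

Gaussian integration by parts gives $\mathbb E_0[\xi_if]=\mathbb E_0[\partial f/\partial\bar\xi_i]$ for polynomials $f$ in $(\xi,\bar\xi)$. Taking $f=\bar\xi_jL_S$ yields the leave-one-out identity
$$\mathbb E_0[\xi\xi^*L_S]=Z_SI+\sum_{t\in S}A_t\,\mathbb E_0[\xi\xi^*L_{S\setminus t}].\tag{5}$$

**Lemma 1 (Reduction to Fisher information).** *There is an absolute constant $c_0>0$ with the following property. Suppose $312\le D\le B/(32\varepsilon^2)$, and $\mathbb E_{p_H}\|\gamma\|_F^2\le c_0D$ for every $H$. Then the protocol does not succeed.*

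*Proof.* Let $s=\min\{1,\sqrt{B/D}\}$. Then $sH$, extended by zero, is admissible, and $s/4>\varepsilon$. By (4), on input $sH$ the sign of a successful protocol's output distinguishes $\pi_H$ from $\pi_{-H}$. For every $H$, averaging over the internal randomness,
$$\mathrm{TV}(p_H,p_{-H})\ge1/3-26/D\ge1/4.\tag{6}$$

Now take $H=UH_0U^*$ with $U$ Haar distributed on the unitary group. The derivative of $\log Z$ with respect to $\Sigma$ in a Hermitian direction $E$ is $\operatorname{tr}(E\Sigma^{-1/2}\gamma\Sigma^{-1/2})$. Moving $U$ at unit speed in the Frobenius metric gives $\|E\|_F\le1$ and leaves $b_n$ unchanged. Thus $\|\nabla_U\log p_H\|\le2\|\gamma\|_F$, and so
$$\|\nabla_U\sqrt{p_H}\|^2\le p_H\|\gamma\|_F^2.$$

Haar measure satisfies the Poincaré inequality $\operatorname{Var}f\le(C/D)\,\mathbb E\|\nabla f\|^2$, a consequence of its logarithmic Sobolev inequality (Meckes, 2019, Chapter 5). Apply this for each $V$ and integrate against $Q$. With $\bar h=\mathbb E_U\sqrt{p_H}$,
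$$\mathbb E_U\|\sqrt{p_H}-\bar h\|_{L^2(Q)}^2\le Cc_0.$$
The matrices $H$ and $-H$ have the same law, and $\mathrm{TV}(p,p')\le\|\sqrt p-\sqrt{p'}\|_{L^2(Q)}$. Hence $\mathbb E_U\mathrm{TV}(p_H,p_{-H})\le2\sqrt{Cc_0}$. This contradicts (6) for small $c_0$. ∎

### A.2 Proof of Theorem 1

**The term $\varepsilon^{-2}$.** Take $O=e_1e_1^*$ and
$$\psi_\pm=\sqrt{\tfrac12\pm\tfrac32\varepsilon}\;e_1+\sqrt{\tfrac12\mp\tfrac32\varepsilon}\;e_2.$$
The two target values differ by $3\varepsilon$, and $|\psi_+^*\psi_-|^2=1-9\varepsilon^2$. The trace distance between $n$ copies is therefore at most $3\varepsilon\sqrt n$. Success requires it to be at least $1/3$, so $n\ge1/(81\varepsilon^2)$. This also proves the theorem when $m$ is bounded.

For large $m$, let $D$ be the largest even integer not exceeding $\min\{d,B/(32\varepsilon^2)\}$. We may assume $n\le D$.

Since the protocol is nonadaptive, each $S\subseteq[n]$ defines its own experiment. Let $P_S$ have density $Z_S/b_{|S|}$ with respect to $\bigotimes_{t\in S}\mu_t$. It is the transcript law under the prior reweighted by $\|g\|^{2|S|}$. Set
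$$\kappa=\max_{S\subseteq[n]}\mathbb E_{P_S}\|\gamma_S\|_F^2.$$

**A deterministic bound.** Here $A_t=a_ta_t^*$ with $a_t=\Sigma^{1/2}v_t$. Thus $L_S=|f|^2$ for a holomorphic polynomial $f$. For a unit vector $u$, integration by parts gives
$$\mathbb E_0|u^*\xi|^2|f|^2=\mathbb E_0|f|^2+\mathbb E_0|\partial_uf|^2,$$
so $\gamma_S\succeq0$. Define
$$w_t=\frac{Z_{S\setminus t}}{Z_S}=\frac1{a_t^*\Gamma_{S\setminus t}a_t}\le\frac1{\|a_t\|^2}\le2.$$
Identity (5) becomes
$$\gamma_S=\sum_{t\in S}w_t\,a_t(\Gamma_{S\setminus t}a_t)^*.\tag{7}$$
Taking traces gives $\operatorname{tr}\gamma_S=|S|$, and hence $\|\gamma_S\|_F\le n$.

The right side of (7) is $XY^*$, where $X$ has columns $\sqrt{w_t}\,a_t$ and $Y$ has columns $\sqrt{w_t}\,\Gamma_{S\setminus t}a_t$. Since $\|XY^*\|_F\le\|X\|\|Y\|_F$,
$$\|\gamma_S\|_F^2\le3\Big\|\sum_{t\in S}v_tv_t^*\Big\|\sum_{t\in S}w_t\|\Gamma_{S\setminus t}a_t\|^2.\tag{8}$$

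**The operator norm in (8).** The prior is invariant under unitaries that preserve both eigenspaces of $H$. So $\psi=\sqrt\alpha\,\psi'+\sqrt{1-\alpha}\,\psi''$, where $\alpha\in[0,1]$ is random and $\psi',\psi''$ are uniform unit vectors in these eigenspaces. For a fixed unit vector $v$, Cauchy–Schwarz gives $|v^*\psi|^2\le|v^*\psi'|^2+|v^*\psi''|^2$. Each term exceeds $x\in[0,1]$ with probability at most $(1-x)^{D/2-1}$. With $\ell=48\log D$, this yields
$$\mathbb P(D|v^*\psi|^2>\ell)\le2e^{-\ell/8}=2D^{-6}.$$

Given $\psi$, the outcomes are independent with densities $D|v^*\psi|^2\le D$. Therefore, except with probability $2D^{-4}$, all $t\in S$ satisfy $D|v_t^*\psi|^2\le\ell$.

Given $\psi$, each matrix $v_tv_t^*\mathbf 1\{D|v_t^*\psi|^2\le\ell\}$ has norm at most $1$ and mean at most $(\ell/D)I$. Lemma 4 now gives
$$P_S\Big(\Big\|\sum_{t\in S}v_tv_t^*\Big\|>3\ell\Big)\le2D^{-4}+De^{-\ell}\le D^{-2}.\tag{9}$$

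**The sum in (8).** Multiplying by $w_t$ replaces $Z_S$ by $Z_{S\setminus t}$. This makes $v_t$ independent of the other outcomes, with law $\mu_t$. Consequently,
$$\begin{aligned}\mathbb E_{P_S}\big[w_t\|\Gamma_{S\setminus t}a_t\|^2\big]&=\frac{b_{|S|-1}}{b_{|S|}}\,\mathbb E_{P_{S\setminus t}}\int\|\Gamma_{S\setminus t}\Sigma^{1/2}v\|^2\,d\mu_t\\&\le\frac3{2D}\,\mathbb E_{P_{S\setminus t}}\|\Gamma_{S\setminus t}\|_F^2\le3\Big(1+\frac\kappa D\Big).\end{aligned}$$

Use (8) outside the event in (9), and $\|\gamma_S\|_F\le n\le D$ on it. This gives
$$\kappa\le27\ell n(1+\kappa/D)+1.$$
If $n\le cD/\log D$ with $c$ small, then $\kappa\le54\ell n+2\le c_0D$ for large $D$. Lemma 1 rules out success. Since $D$ has the order of $m$, the theorem follows. ∎

### A.3 Proof of Theorem 2

Take $D=d$ and set
$$h=\lfloor\tfrac12\log_2\log D\rfloor,\qquad K=2^h,\qquad\Lambda=\frac{20K\log D}\lambda,\qquad q=\frac{9n}{\lambda D}.$$
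Suppose $q\le D^{-2/h}$. We show that $\mathbb E\|\gamma\|_F^2=o(D)$, uniformly in $H$ and the protocol. Lemma 1 then forces $n>\lambda D^{1-2/h}/9$, which is the claim.

**Expansion.** Define
$$C_t=\frac{A_t}{D\psi^*M_t\psi},\qquad W_j=\sum_{t_1,\dots,t_j\text{ distinct}}C_{t_1}\cdots C_{t_j},\qquad U_j=\Big(\frac D{\|g\|^2}\Big)^jW_j.$$
Note that $A_t/(\xi^*A_t\xi)=(D/\|g\|^2)C_t$. Applying (5) repeatedly, $K$ times in all, gives the exact formula
$$\gamma=\sum_{j=1}^{K-1}\mathbb E[U_j\mid V]+\mathbb E[U_K\xi\xi^*\mid V].$$

Write $|||X|||=(\mathbb E\|X\|_F^2)^{1/2}$. We have $\|g\|^2\ge R^2/2$, and $R$ is independent of $W_j$. Also $\mathbb ER^{-2p}\le(2/D)^p$ for integers $0\le p\le D/2$. Jensen's inequality therefore yields
$$|||\gamma|||\le\sum_{j=1}^{K-1}4^j|||W_j|||+4^KD\,|||W_K|||.\tag{10}$$

**Decoupling.** Colour $1,\dots,n$ independently and uniformly with $j$ colours. Let $N_a$ be the sum of the $C_t$ of colour $a$. Averaging over colourings gives
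$$W_j=j^j\,\mathbb E_{\rm col}[N_1\cdots N_j].\tag{11}$$
It suffices to bound such products for fixed disjoint index sets.

Condition on $\psi$, and let $\mathbb E_{t-1}$ condition further on the first $t-1$ outcomes. The density of $v_t$ is $D\psi^*M_t\psi\ge\lambda$. Hence
$$0\preceq C_t\preceq(2/\lambda)I,\qquad\mathbb E_{t-1}C_t=\int A_t\,d\mu_t=\Sigma/D.$$
Let $\tau$ be the first time that $\|\sum_{s\le t}C_s\|>\Lambda$. By Lemma 4,
$$\mathbb P(\tau\le n)\le eD\,e^{-\lambda\Lambda/2}\le D^{-8K}.$$

Let $N_a(t)$ be the partial sum up to time $t$. Define $F_j$ as the supremum of
$$\mathbb E\|N_1(t\wedge\tau)\cdots N_j(t\wedge\tau)\|_F^2$$
over $t\le n$ and all choices of $j$ fixed disjoint index sets. The empty product is $I$, so $F_0=D$.

**Lemma 2.** *For $j\ge1$, $F_j\le D\Lambda^{2j}q^{1+\lfloor\log_2j\rfloor}$.*

*Proof.* At a time $t\le\tau$, at most one factor changes. The increment of the product is $XC_tY$, where $X$ and $Y$ are the products of the factors to its left and right at time $t-1$. Each of these factors has norm at most $\Lambda$. Put
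$$\zeta_t=\min\{\|X\|_F^2\|Y\|^2,\ \|X\|^2\|Y\|_F^2\}.$$
One of $X,Y$ contains at least $\lfloor j/2\rfloor$ consecutive factors. Bound that subproduct in Frobenius norm and all other factors in operator norm. This gives
$$\mathbb E[\zeta_t\mathbf 1\{t\le\tau\}]\le G:=\Lambda^{2(j-\lfloor j/2\rfloor)}F_{\lfloor j/2\rfloor}.$$

The conditional mean of the increment is $X\Sigma Y/D$, whose squared Frobenius norm is at most $9\zeta_t/(4D^2)$. With $a=\Sigma^{1/2}v$, the matrix $A_t$ is a convex combination of $aa^*$ and its $\mu_t$-average. Thus
$$\mathbb E_{t-1}\|XC_tY\|_F^2\le\frac1\lambda\int\|XA_tY\|_F^2\,d\mu_t\le\frac1\lambda\int\|Xa\|^2\|Y^*a\|^2\,d\mu_t\le\frac{9\zeta_t}{4\lambda D}.$$

Split the stopped product into its martingale part and its drift. Orthogonality of martingale increments and Cauchy–Schwarz give
$$F_j\le2\Big(\frac{9n}{4\lambda D}+\frac{9n^2}{4D^2}\Big)G\le qG.$$
Repeated halving reaches $F_0=D$ after $1+\lfloor\log_2j\rfloor$ steps. ∎

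**Conclusion.** For large $D$ we have $2n\le D$ and $\lambda\ge1/D$. For $j\le K$, the event $\{\tau\le n\}$ therefore contributes at most
$$D(2n/\lambda)^{2j}D^{-8K}\le D^{1-4K}$$
to $\mathbb E\|N_1\cdots N_j\|_F^2$. By (11),
$$|||W_j|||\le j^j\Big(\sqrt D\,\Lambda^jq^{(1+\lfloor\log_2j\rfloor)/2}+D^{1/2-2K}\Big).$$
Insert this into (10) and use $q\le D^{-2/h}$. For large $D$,
$$|||\gamma|||\le(4K\Lambda)^K\sqrt D\,\big(q^{1/2}+Dq^{(h+1)/2}\big)+1\le2(4K\Lambda)^KD^{1/2-1/h}+1.$$
Finally, $K\le\sqrt{\log D}$ and $\log(4K\Lambda)\le2(\log D)^{1/3}$ for large $D$. So $K\log(4K\Lambda)=o(h^{-1}\log D)$, and $|||\gamma|||=o(\sqrt D)$. ∎

### A.4 Proof of Theorem 3

With probability at least $1-\delta/2$, the initial average is within $1/4$ of $\psi\psi^*$ in operator norm. For Haar-random bases this is Lemma 3 with $\Phi=I$. For Clifford bases it follows from the matrix Bernstein inequality (Tropp, 2012), because the uncorrected snapshots satisfy $\|\hat\rho\|\le d$ and $\mathbb E\hat\rho^2=(d-1)\rho+dI\preceq2dI$.

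On this event the top eigenvector satisfies $a:=|\phi^*\psi|^2\ge1/2$. Condition on such a $\phi$, and put $o=\psi^*O\psi$.

Write $\bar\rho_i\phi=x+e_i$ with $x=\psi\psi^*\phi$. The errors $e_1,e_2$ are independent and centred. Applying (3) with $A=\phi u^*$ gives $\mathbb E|u^*e_i|^2\le12\|u\|^2/k$ for all $u$. The numerator of $\hat o$ is the real part of
$$ao+e_1^*Ox+x^*Oe_2+e_1^*Oe_2.$$
The two linear terms have second moments at most $12/k$. The last term satisfies
$$\mathbb E|e_1^*Oe_2|^2\le\frac{12}k\,\mathbb E\|Oe_1\|^2\le\frac{144B}{k^2}.$$
The denominator has mean $a$ and variance at most $12/k$.

By Chebyshev's inequality and the choice of $k$, with probability at least $3/4$ the numerator is within $\varepsilon/8$ of $ao$ and the denominator is within $\varepsilon/8$ of $a$. In that case $|\hat o-o|\le(\varepsilon/4)/(3/8)<\varepsilon$. By Hoeffding's inequality, the median fails with probability at most $\delta/2$. ∎

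### A.5 Proof of Theorem 4

Put $\tau_*=\varepsilon\sqrt{d/B}$. If $\tau_*\ge1$, then $B/\varepsilon^2\le\sqrt{Bd}/\varepsilon$ and (3) suffices. Otherwise let $J=\lceil\log_2(1/\tau_*)\rceil$. For $\tau=1,\frac12,\dots,2^{-J}$ we construct a matrix $S$ satisfying
$$\tfrac12(\rho+\tau I)\preceq S\preceq\tfrac32(\rho+\tau I).\tag{12}$$
At $\tau=1$, take $S=I$.

Suppose (12) holds at $\tau=2^{-j}$, and set $\Phi=\sqrt{\tau/2}\,S^{-1/2}\preceq I$. Then $\Phi\rho\Phi\preceq\tau I$, so its trace is at most $r\tau$. By Lemma 3, $O(r(d+J-j)/\tau)$ copies give an estimate $E$ with $\|E-\Phi\rho\Phi\|\le\tau/32$, except with probability $e^{-(J-j)}/100$. On success,
$$\pm(\Phi^{-1}E\Phi^{-1}-\rho)\preceq S/16\preceq\tfrac3{16}\big(\rho+\tfrac\tau2I\big).$$
So $\Phi^{-1}E\Phi^{-1}+\frac\tau2I$ satisfies (12) at $\tau/2$. All rounds together use $O(rd/\tau_*)$ copies and fail with probability at most $1/100$.

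At the final $\tau\le\tau_*$, let $\Pi$ be the spectral projector of $S$ onto eigenvalues at most $3\tau/2$. By (12) and Weyl's inequality, $I-\Pi$ has rank at most $r$. Also $\Pi\rho\Pi\preceq2\tau I$, so $\operatorname{tr}(\Pi\rho\Pi)\le2r\tau_*$. Decompose
$$\operatorname{tr}(O\rho)=\operatorname{tr}\big((O-\Pi O\Pi)\rho\big)+\operatorname{tr}(O\,\Pi\rho\Pi).$$
The tangent part satisfies $\|O-\Pi O\Pi\|_F^2\le\min\{B,2r\}$. Estimate the first term from ordinary snapshots, and the second from snapshots filtered by $\Pi$. Neither measurement depends on $O$.

By Lemma 3 and Chebyshev's inequality, $O((\min\{r,B\}+r\tau_*B)/\varepsilon^2)$ further copies suffice. Both $rd/\tau_*$ and $r\tau_*B/\varepsilon^2$ equal $r\sqrt{Bd}/\varepsilon$. ∎

## B Useful Technical Tools

For $0\preceq\Phi\preceq I$, a *filtered snapshot* is obtained as follows. Apply the instrument with Kraus operators $\Phi$ and $(I-\Phi^2)^{1/2}$. On the first outcome, record a Haar snapshot of the remaining state. Otherwise record $0$. This is a single-copy measurement.

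**Lemma 3 (Filtered snapshots).** *Let $w\ge\operatorname{tr}(\Phi\rho\Phi)$ be positive. A filtered snapshot $\hat\rho$ has mean $\Phi\rho\Phi$ and satisfies $\operatorname{Var}\operatorname{tr}(A\hat\rho)\le4w\|A\|_F^2$. The average $\bar\rho$ of $k$ independent ones satisfies*
$$\mathbb P(\|\bar\rho-\Phi\rho\Phi\|\ge x)\le2\cdot9^{2d}\exp\big(-ck\min\{x^2/w,\,x\}\big).$$

*Proof.* The first outcome has probability at most $w$, and leaves a state proportional to $\Phi\rho\Phi$. The mean and variance follow from (3).

Fix a unit vector $u$. Given the first outcome, Hölder's inequality and the Haar moment formula give
$$\mathbb E\big((d+1)|u^*v|^2\big)^p\le(d+1)^p\,d\;\mathbb E_{\rm Haar}|u^*v|^{2p+2}\le(p+1)!.$$
Thus $\mathbb E|u^*\hat\rho u|^p\le w\,p!\,C^p$ for integers $p\ge2$. Apply the scalar Bernstein inequality and take a union bound over a $1/4$-net of the unit sphere, of size at most $9^{2d}$. ∎

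**Lemma 4 (Matrix Chernoff bound; Ahlswede and Winter, 2002).** *Let $X_1,\dots,X_n$ be adapted $D\times D$ matrices with $0\preceq X_t\preceq bI$ and $\mathbb E_{t-1}X_t\preceq\nu I$. Then*
$$\mathbb P\Big(\Big\|\sum_tX_t\Big\|\ge x\Big)\le D\exp\Big(\frac{(e-1)n\nu-x}b\Big).$$

*Proof.* We have $\mathbb E_{t-1}e^{X_t/b}\preceq(1+(e-1)\nu/b)I$. By the Golden–Thompson inequality, the expected trace of $\exp(\sum_{s\le t}X_s/b)$ grows by at most this scalar factor at each step. Markov's inequality completes the proof. ∎
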